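\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}

\def\F{\mathbb{F}}

\title{A short proof for almost spanning distance trees\\ in subsets of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be an odd prime power, let $d \ge 2$, and call $\sum_i (x_i-y_i)^2$ the distance between $x,y \in \F_q^d$.
Chakraborti and Lund proved that a set $S \subseteq \F_q^d$ contains every tree with prescribed non-zero edge distances that uses $t$ distances, has degree at most $\Delta$ in each of them, and has at most $|S| - 30(t\Delta)^{1/2}q^{(d+1)/2}$ vertices.
We give a short proof of this theorem, with $4$ in place of $30$.
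The proof avoids the embedding method of Friedman, Pippenger, and Haxell, and needs no estimate on minimum degrees or on the expansion of small sets.
It rests on the observation that the textbook induction for Hall's marriage theorem also proves an online version of that theorem.
\end{abstract}

\section{Introduction}

Fix an odd prime power $q$ and an integer $d \geq 2$.
For $x \in \F_q^d$, write $\|x\| = x_1^2 + \cdots + x_d^2$.
The {\em distance} between two points $x,y \in \F_q^d$ is $\|x-y\|$.

Iosevich and Rudnev \cite{IR} showed that every distance occurs in any set of more than $2q^{(d+1)/2}$ points, and Hart, Iosevich, Koh, and Rudnev \cite{HIKR} showed that this exponent is sharp when $d$ is odd.
Later work replaced the single distance by larger configurations.
Bennett, Chapman, Covert, Hart, Iosevich, and Pakianathan \cite{BCCHIP} found paths with prescribed distances, and Pham, Senger, Tait, and Thu \cite{PSTT} found trees.
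Chakraborti and Lund \cite{CL} then proved that such a tree can cover almost all of the given set.
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Embedding distance trees}

We follow the notation of \cite{CL}.
For $R \subseteq \F_q^*$, an {\em $R$-distance tree} $\mathcal{T}$ is a tree $T$ with a labeling $f:E(T) \rightarrow R$.
Its {\em maximum $r$-degree} $\Delta_r(\mathcal{T})$ is the largest number of edges labeled $r$ that meet at one vertex.
We say that $S \subseteq \F_q^d$ {\em contains} $\mathcal{T}$ if some injection $\phi:V(T) \rightarrow S$ satisfies $\|\phi(x)-\phi(y)\| = f(xy)$ for all $xy \in E(T)$.

\begin{theorem}\label{thm:main}
Let $R \subseteq \F_q^*$ have $t$ elements, let $\Delta$ be a positive integer, and let $S \subseteq \F_q^d$.
If $\mathcal{T}$ is an $R$-distance tree with $\Delta_r(\mathcal{T}) \leq \Delta$ for all $r \in R$ and
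\[ |V(\mathcal{T})| \leq |S| - 4(t\Delta)^{1/2}q^{(d+1)/2}, \]
then $S$ contains $\mathcal{T}$.
\end{theorem}

This is \cite[Theorem~1]{CL}, except that the constant there is $30$.

\subsection{Expanders and the proof of Theorem~\ref{thm:main}}

As in \cite{CL}, we treat distances as colors.
Let $\mathcal{G} = \{G_1,\ldots,G_t\}$ be a family of graphs on a common finite vertex set $V$, and let $\Gamma_r(v)$ be the neighborhood of $v$ in $G_r$.
The family {\em contains} a tree with edges colored by $[t]$ if some injection of its vertices into $V$ sends each edge of color $r$ to an edge of $G_r$, for every $r$.
The {\em closed neighborhood} of a set $X \subseteq V \times [t]$ is
\[ \Gamma[X] = \bigcup_{(v,r) \in X} \bigl(\{v\} \cup \Gamma_r(v)\bigr). \]
Our embedding theorem assumes nothing about the neighborhoods of small sets.

\begin{restatable}{theorem}{coloredTrees}\label{thm:colored}
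Let $\Delta,k,t \geq 1$ and $m \geq 0$ be integers, and let $\mathcal{G} = \{G_1,\ldots,G_t\}$ be a family of graphs on a set $V$ of more than $\Delta m$ vertices.
Suppose that
\[ |\Gamma[X]| \geq \Delta m + k \quad \text{whenever } X \subseteq V \times [t] \text{ and } |X| > m. \]
If a $[t]$-colored tree $\mathcal{T}$ has at most $k$ vertices and $\Delta_r(\mathcal{T}) \leq \Delta$ for all $r$, then $\mathcal{G}$ contains $\mathcal{T}$.
\end{restatable}

Let $G_r^d$ be the graph on $\F_q^d$ whose edges are the pairs at distance $r$.
The only result that we use without proof is the classical estimate of its spectrum, which is also the geometric input to \cite{CL}.

\begin{theorem}[\cite{IR,MMST}]\label{thm:spectrum}
For $r \in \F_q^*$, the graph $G_r^d$ is regular, and its degree differs from $q^{d-1}$ by at most $q^{(d-1)/2}$.
On the orthogonal complement of the constant vectors, all eigenvalues of its adjacency matrix have absolute value at most $2q^{(d-1)/2}$.
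\end{theorem}

Write $N$ for this adjacency matrix and $J$ for the all-ones matrix.
By Theorem~\ref{thm:spectrum}, the symmetric matrix $N - q^{-1}J$ has operator norm at most $2q^{(d-1)/2}$.
Thus, if $P,Q \subseteq \F_q^d$ and no point of $P$ is at distance $r$ from a point of $Q$, the usual mixing argument gives
\begin{equation}\label{eq:empty}
q^{-1}|P|\,|Q| = \bigl|\mathbf{1}_P^{\top}(N - q^{-1}J)\mathbf{1}_Q\bigr| \leq 2q^{(d-1)/2}\sqrt{|P|\,|Q|},
\quad\text{so}\quad |P|\,|Q| \leq 4q^{d+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t \geq 1$.
Put
\[ M = 2(t\Delta)^{1/2}q^{(d+1)/2}, \qquad m = \lfloor M/\Delta \rfloor, \qquad k = |V(\mathcal{T})|, \]
so that $|S| \geq 2M + k > \Delta m$.
We apply Theorem~\ref{thm:colored} to the subgraphs induced on $S$ by the graphs $G_r^d$ with $r \in R$.

Let $X \subseteq S \times R$ with $|X| > m$.
Then $|X| > M/\Delta$, so for some $r \in R$ the set $P = \{v : (v,r) \in X\}$ has more than $M/(t\Delta)$ points.
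No point of $Q = S \setminus \Gamma[X]$ is at distance $r$ from a point of $P$, so \eqref{eq:empty} gives $|Q| \leq 4q^{d+1}t\Delta/M = M$.
Hence $|\Gamma[X]| \geq |S| - M \geq \Delta m + k$, as required.
\end{proof}

\subsection{Comparison with earlier work}

The proof in \cite{CL} has three parts.
The first finds a large subset of $S$ with high minimum degree in every distance.
The second shows that this subset expands in two ranges, $|X| \leq m$ and $m < |X| \leq 2m$.
The third is a colorful version \cite[Theorem~6]{CL} of the theorems of Friedman and Pippenger \cite{FP} and Haxell \cite{Haxell}.
It defines a class of good partial embeddings, shows by submodularity that the critical sets of a good embedding are closed under unions, and deduces that some image for the next leaf keeps the embedding good.
The later work of Lund and Xu \cite{LX} on edge-colored embeddings uses an extension argument of the same kind.

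Theorem~\ref{thm:colored} removes the first part, and reduces the second to the one application of \eqref{eq:empty} above.
In place of the third, we use a two-case induction on set systems (Lemma~\ref{lem:online}).
When a critical set appears, it is split off as an independent instance, and the size threshold for the remaining instance is lowered accordingly.
When there is no critical set, any choice is safe.
Two critical sets never have to be compared, so good embeddings, submodularity, and the range $m < |X| \leq 2m$ are not needed.

Several of the ideas are borrowed.
The two-case induction is the one by which Halmos and Vaughan \cite{HV} proved Hall's theorem.
Online matching in expanders goes back to Feldman, Friedman, and Pippenger \cite[Proposition~1]{FFP}, who assume expansion by a factor of two and also allow requests to be withdrawn; see Bauwens and Zimand \cite{BZ} for further results of this type.
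Dellamonica and Kohayakawa \cite{DK} reduced tree embedding to an online matching game in their algorithmic version of the Friedman--Pippenger theorem.
Discarding a maximal non-expanding set is a standard device; for example, Balla, Pokrovskiy, and Sudakov \cite[Section~3]{BPS} use it as a preliminary to Haxell's theorem.
Neighborhoods of vertex--color pairs, and the pigeonholing over colors, come from \cite{CL}.
Our contribution is the form of Lemma~\ref{lem:online}, whose hypothesis is preserved by the Halmos--Vaughan induction and is weak enough to give almost spanning trees, together with the resulting Theorem~\ref{thm:colored}.

\subsection{Organization of the paper}

Only Theorem~\ref{thm:colored} remains to be proved.
Section~\ref{sec:hall} contains the matching lemma, and Section~\ref{sec:trees} deduces the theorem from it.
Section~\ref{sec:remarks} records two other consequences of the argument.

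\section{Online version of Hall's theorem}\label{sec:hall}

Let $(A_i)_{i \in I}$ be a finite family of finite sets, and write $A(X) = \bigcup_{i \in X} A_i$ for $X \subseteq I$.
An adversary names distinct indices, called {\em requests}, one at a time.
We must answer each request $i$, before seeing the next one, with an element of $A_i$ that has not yet been used as an answer.
The family {\em can serve $k$ requests} if we have a strategy that answers the first $k$ requests, however the adversary chooses them in response to our answers.
(The game ends earlier if the adversary stops or runs out of indices.)

\begin{lemma}\label{lem:online}
Let $s,k \geq 0$ be integers, and suppose that every $X \subseteq I$ satisfies
\begin{enumerate}[(a)]
    \item $|A(X)| \geq |X|$ if $|X| \leq s$, and
    \item $|A(X)| \geq s + k$ if $|X| > s$.
\end{enumerate}
Then $(A_i)_{i \in I}$ can serve $k$ requests.
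\end{lemma}

\begin{proof}
We use induction on $|I|$, for all $s$ and $k$ simultaneously.
There is nothing to prove if $I = \emptyset$ or $k = 0$.
Call a non-empty proper subset $B$ of $I$ {\em critical} if $|A(B)| = |B| \leq s$.

Suppose first that there is a critical set $B$.
The subfamily $(A_i)_{i \in B}$ inherits (a) and (b).
The family $(A_i \setminus A(B))_{i \in I \setminus B}$ satisfies (a) and (b) with $s - |B|$ in place of $s$, because
\[ |A(X) \setminus A(B)| = |A(X \cup B)| - |B| \quad \text{for all } X \subseteq I \setminus B. \]
By induction, each of these two families can serve $k$ requests.
We pass each request to the family that it belongs to.
The answers never conflict, since one family answers inside $A(B)$ and the other outside it.

Now suppose that there is no critical set, and let $i$ be the first request.
The set $A_i$ is non-empty, by (a) if $s \geq 1$ and by (b) if $s = 0$.
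Answer with any $a \in A_i$.
As no set is critical, the inequality in (a) is strict for non-empty $X \subseteq I \setminus \{i\}$.
Hence $(A_j \setminus \{a\})_{j \in I \setminus \{i\}}$ satisfies (a) and (b) with $k-1$ in place of $k$, and by induction it can serve the remaining $k-1$ requests.
\end{proof}

\section{Finding trees with online matchings}\label{sec:trees}

We now embed a tree by letting each embedded vertex request the images of its children.

\coloredTrees*

\begin{proof}
Let $s = \Delta m$ and $I = V \times [t] \times [\Delta]$, and define
\[ A_{(v,r,j)} = \{v\} \cup \Gamma_r(v). \]
A set $X \subseteq I$ of more than $s$ triples involves more than $m$ pairs $(v,r)$, and so has $|A(X)| \geq s + k$.

Choose a maximal set $B \subseteq I$ with $|A(B)| \leq |B| \leq s$; one exists because the empty set satisfies these inequalities.
Since $|V| > s$, there is a vertex $v_0 \in V \setminus A(B)$.
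Put $Z = A(B) \cup \{v_0\}$.
Every non-empty $X \subseteq I \setminus B$ satisfies
\[
|A(X) \setminus Z| \;\geq\; |A(X \cup B)| - |B| - 1 \;\geq\;
\begin{cases}
|X| & \text{if } |X| \leq s - |B|,\\
(s - |B|) + (k-1) & \text{if } |X| > s - |B|,
\end{cases}
\]
where the first case holds by the maximality of $B$.
By Lemma~\ref{lem:online}, the family $(A_i \setminus Z)_{i \in I \setminus B}$ can serve $k-1$ requests.

Root $\mathcal{T}$ anywhere, let $\phi$ send the root to $v_0$, and go through the other vertices with parents before children.
If $y$ is the $j$-th of the children joined to $x$ in color $r$, make the request $i = (\phi(x),r,j)$, and let $\phi(y)$ be the answer.
At every stage the images are distinct and lie outside $A(B)$, because they consist of $v_0$ and of distinct answers outside $Z$.
It follows that the next request $i$ is legal: it is not in $B$ because $\phi(x) \in A_i \setminus A(B)$, and it has not been made before because it determines $x$, and hence $y$.
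Finally, $\phi(y) \in A_i$ and $\phi(y) \neq \phi(x)$, so $\phi(x)\phi(y)$ is an edge of $G_r$.
After at most $k-1$ requests, all of $\mathcal{T}$ is embedded.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

The proof uses only that each vertex of the rooted tree has at most $\Delta$ {\em children} in each color.
For a path rooted at one end we may therefore take $\Delta = 1$, and we find every $R$-distance path with at most $|S| - 4t^{1/2}q^{(d+1)/2}$ vertices.
This is the bound of \cite[Corollary~11]{CL}, which was obtained there by a separate depth-first search argument.

The geometry enters only through \eqref{eq:empty}.
In an $(n,D,\lambda)$-graph, that is, a $D$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$, the expander mixing lemma gives $|P|\,|Q| \leq (n\lambda/D)^2$ for sets $P,Q$ with no edge between them.
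Thus the proof of Theorem~\ref{thm:main}, with $M = (t\Delta)^{1/2}n\lambda/D$, applies to any vertex subset of a family of $t$ such graphs.
The resulting error term is $2(t\Delta)^{1/2}n\lambda/D$, which proves \cite[Theorem~8]{CL} with $2$ in place of $10$.

Chakraborti and Lund conjecture that the dependence of the error term on $t$ can be removed.
Our argument does not do this, since the factor $t^{1/2}$ is still lost in choosing the most popular distance in $X$.

\begin{thebibliography}{99}

\bibitem{BPS}
I.~Balla, A.~Pokrovskiy, and B.~Sudakov.
Ramsey goodness of bounded degree trees.
{\em Combin. Probab. Comput.}, 27:289--309, 2018.

\bibitem{BZ}
B.~Bauwens and M.~Zimand.
Online matching games in bipartite expanders: Hall-type results and applications to non-blocking connectors.
arXiv:2204.01936.

\bibitem{BCCHIP}
M.~Bennett, J.~Chapman, D.~Covert, D.~Hart, A.~Iosevich, and J.~Pakianathan.
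Long paths in the distance graph over large subsets of vector spaces over finite fields.
{\em J. Korean Math. Soc.}, 53:115--126, 2016.

\bibitem{CL}
D.~Chakraborti and B.~Lund.
Almost spanning distance trees in subsets of finite vector spaces.
arXiv:2306.12023.

\bibitem{DK}
D.~Dellamonica Jr. and Y.~Kohayakawa.
An algorithmic Friedman--Pippenger theorem on tree embeddings and applications.
{\em Electron. J. Combin.}, 15:R127, 2008.

\bibitem{FFP}
P.~Feldman, J.~Friedman, and N.~Pippenger.
Wide-sense nonblocking networks.
{\em SIAM J. Discrete Math.}, 1:158--173, 1988.

\bibitem{FP}
J.~Friedman and N.~Pippenger.
Expanding graphs contain all small trees.
{\em Combinatorica}, 7:71--76, 1987.

\bibitem{HV}
P.~R. Halmos and H.~E. Vaughan.
The marriage problem.
{\em Amer. J. Math.}, 72:214--215, 1950.

\bibitem{HIKR}
D.~Hart, A.~Iosevich, D.~Koh, and M.~Rudnev.
Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H{o}s--Falconer distance conjecture.
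{\em Trans. Amer. Math. Soc.}, 363:3255--3275, 2011.

\bibitem{Haxell}
P.~E. Haxell.
Tree embeddings.
{\em J. Graph Theory}, 36:121--130, 2001.

\bibitem{IR}
A.~Iosevich and M.~Rudnev.
Erd\H{o}s distance problem in vector spaces over finite fields.
{\em Trans. Amer. Math. Soc.}, 359:6127--6142, 2007.

\bibitem{LX}
B.~Lund and C.~Xu.
Embedding edge-colored graphs in expanders with roll-back.
arXiv:2501.14286.

\bibitem{MMST}
A.~Medrano, P.~Myers, H.~M. Stark, and A.~Terras.
Finite analogues of Euclidean space.
{\em J. Comput. Appl. Math.}, 68:221--238, 1996.

\bibitem{PSTT}
T.~Pham, S.~Senger, M.~Tait, and V.~T.~H. Thu.
Geometric structures in pseudo-random graphs.
arXiv:2208.04399.

\end{thebibliography}

\end{document}
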